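\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\L{\mathcal L}
\def\S{\mathcal S}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}

\begin{document}

\title{\bf Stability of Dirichlet heat kernels under non-local perturbation in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

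\begin{abstract}\small
Let $d\ge1$, $0<\beta<\alpha<2$ and $\L^b=\Delta^{\alpha/2}+\S^b$, where $\S^b$ is a jump operator of order $\beta$ with a bounded measurable coefficient $b$. Chen and Yang estimated the Dirichlet heat kernel of $\L^b$ in $C^{1,1}$ open sets. We remove the smoothness assumption. On every bounded open set, the Dirichlet heat kernels of two such operators are comparable for small time if and only if their jump kernels are comparable. For a class of open sets containing all bounded sets and all $\kappa$-fat sets, we give two-sided bounds for every $b$, in terms of the jump kernel and the Dirichlet heat kernel of $\Delta^{\alpha/2}$. In an arbitrary open set the comparison holds up to an additive error of infinite order in $t$, and this error cannot be dropped. We also obtain sharp large-time and Green function estimates in arbitrary bounded open sets.
\end{abstract}

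\noindent\textbf{Mathematics Subject Classification (2020).} Primary 60J35, 47G20; Secondary 60J76, 35K08.

\smallskip
\noindent\textbf{Keywords and Phrases.} Fractional Laplacian, non-local perturbation, Dirichlet heat kernel, Green function, 3P inequality, non-smooth open set.

\section{Introduction}

The Dirichlet heat kernel of the fractional Laplacian $\Delta^{\alpha/2}$ was estimated sharply in $C^{1,1}$ open sets by Chen, Kim and Song \cite{CKS1}, and in $\kappa$-fat sets by Bogdan, Grzywny and Ryznar \cite{BGR}. Do such estimates survive when a term of lower order is added to the operator? We study this question for non-local perturbations, with no assumption on the boundary.

Let $d\ge1$ and $0<\beta<\alpha<2$. Let $\A(d,-\alpha)$ be the constant for which $j(x,y):=\A(d,-\alpha)|x-y|^{-d-\alpha}$ is the jump kernel of $\Delta^{\alpha/2}$. For a bounded measurable $b(x,z)$ that is even in $z$, put $\L^b:=\Delta^{\alpha/2}+\S^b$, where
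\[
\S^bf(x):=\frac{\A(d,-\beta)}{2}\int_{\R^d}\big(f(x+z)+f(x-z)-2f(x)\big)\frac{b(x,z)}{|z|^{d+\beta}}\,dz .
\]
The jump kernel of $\L^b$ is $j^b(x,y):=j(x,y)+\A(d,-\beta)b(x,y-x)|x-y|^{-d-\beta}$. Let $\B_A$ be the set of such $b$ with $|b|\le A$ and $j^b\ge0$. For $b\in\B_A$, Chen and Wang \cite{CW,CW2} constructed a Feller process $X^b$ generated by $\L^b$. In general it is not symmetric, and some or all of its large jumps may be missing. Small jumps are always present:
\begin{equation}\label{e:R1}
j^b(x,y)\ge\tfrac12 j(x,y)\quad\text{if }|x-y|<4R_1,\qquad R_1:=\frac14\Big(\frac{\A(d,-\alpha)}{2A\,\A(d,-\beta)}\Big)^{1/(\alpha-\beta)} .
\end{equation}

\medskip\noindent{\bf Notation.} Open sets are non-empty. For an open set $D$, we write $\tau^b_D$ for the exit time of $X^b$, and $P^{b,D}_t$, $p^b_D$ and $G^b_D$ for the semigroup, transition density and Green function of the killed process. These kernels are extended by zero off $D\times D$. The index $b$ is dropped when $b=0$. If $D$ is bounded, $-\lambda_1^{b,D}$ is the supremum of the real parts of the spectrum of the generator of $P^{b,D}_t$ in $L^2(D)$. The role of the boundary factor is played by
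\[
\sigma_D(x):=\E_x[\tau_D\wedge1],
\]
which involves the stable process only. We write $f\asymp g$ if $f/g$ lies between two positive constants. For kernels $f,g$ on $(0,\infty)\times D\times D$ and a function $J$ on $D\times D$, set
\[
(fJg)(t,x,y):=\int_0^t\!\int_D\!\int_D f(s,x,z)J(z,w)g(t-s,w,y)\,dw\,dz\,ds .
\]
This product is associative, and $f(Jf)^n:=fJf\cdots Jf$ has $n$ factors $J$.

\medskip\noindent{\bf Earlier work.} Our starting point is the paper of Chen and Yang \cite{CY}. For $C^{1,1}$ open sets, \cite[Theorem 1.2]{CY} gives upper and lower bounds on $p^b_D$. They match when $j^b$ is comparable to $j$ or to the jump kernel of $\Delta^{\alpha/2}+\Delta^{\beta/2}$; the latter operator had been treated in \cite{CKS3}. For other non-local operators, explicit estimates have recently been extended to $C^{1,\eps}$ and $C^{1,\rm Dini}$ sets by Cho and Song \cite{CS}, and to time-dependent kernels in $C^{1,\eps}$ domains by Svinger and Weidner \cite{SW}.

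Less is known in rough sets. The factorizations of \cite{CKSV,CS} in $\kappa$-fat sets express a Dirichlet heat kernel through the survival probabilities of the process and of its dual, but do not compare these with the stable ones. Green functions were compared in \cite{GR} (Lipschitz sets) and \cite{KS} ($\kappa$-fat sets) for L\'evy processes whose L\'evy measure differs from the stable one by a finite measure. Here the difference typically has infinite mass and depends measurably on $x$. For gradient perturbations, stability in bounded $\kappa$-fat sets is the content of \cite[Conjecture 1.5]{CKS2}.

\medskip\noindent{\bf Boundary behavior.} The only geometric condition that we use restricts $D$ at infinity.

\begin{defn}
An open set $D$ is \emph{thick} if for every $r>0$ there is $\rho(r)>0$ such that, for every $x\in D$, the set $D\cap B(x,r)$ contains a ball of radius $\rho(r)$.
\end{defn}

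Every bounded open set is thick, because $\overline D$ is covered by finitely many balls $B(x_i,r/2)$ with $x_i\in D$. A $\kappa$-fat set is a thick set with $\rho(r)=\kappa r$ for small $r$; all $C^{1,1}$ open sets are of this kind. Put
\[
\pi(t,x,y):=p_D(t,x,y)\1_{\{|x-y|<R_1\}},\qquad J^b:=j^b\wedge1,\qquad \Pi^b_c:=\sum_{n\ge0}c^{\,n+1}\,\pi(J^b\pi)^n .
\]
A \emph{$K$-profile} is a non-increasing $W:[0,\infty)\to(0,1]$ with $W(0)=1$, $W(u)\le KW(2u+1)$ and $\int_{\R^d}W(|z|)dz\le K$. We also write $W$ for the function $(x,y)\mapsto W(|x-y|)$. Examples are $W_\alpha(u):=(1+u)^{-d-\alpha}$ and $W_\beta(u):=(1+u)^{-d-\beta}$. Note that $J^0\asymp W_\alpha$ and $J^b\le CW_\beta$.

\begin{thm}\label{T:main}
Let $D\subset\R^d$ be thick, $A,T>0$ and $b\in\B_A$. The constants below depend only on $d,\alpha,\beta,A,T,\rho(R_1/4)$ and on the parameters shown. In {\rm(i)--(iii)} the kernels are evaluated at $(t,x,y)\in(0,T]\times D\times D$.
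\begin{enumerate}
\item \emph{(Short range.)} If $|x-y|<R_1$, then $C_1^{-1}p_D\le p^b_D\le C_1p_D$.
\item \emph{(Arbitrary jump kernels.)} $\Pi^b_{1/C_2}\le p^b_D\le\Pi^b_{C_2}$.
\item \emph{(Jump kernels with a profile.)} Let $W$ be a $K$-profile. There is $C_3=C_3(K)$ such that
\begin{align*}
p^b_D&\le C_3\,(W/W_\alpha)\,p_D&&\text{if } J^b\le KW\text{ a.e. on }D\times D,\\
p^b_D&\ge C_3^{-1}(W/W_\alpha)\,p_D&&\text{if } J^b\ge K^{-1}W\text{ a.e. on }D\times D.
\end{align*}
\item \emph{(Large time.)} Let $D$ be bounded and $t\ge T$. Then $p^b_D(t,x,y)\le C_4e^{-\lambda_0t}\sigma_D(x)\sigma_D(y)$, where $C_4$ and $\lambda_0>0$ depend also on $\diam D$. If $p^b_D>0$ on $(0,\infty)\times D\times D$, then there is $C_5=C_5(D,b)$ with
\[
C_5^{-1}e^{-\lambda_1^{b,D}t}\sigma_D(x)\sigma_D(y)\le p^b_D(t,x,y)\le C_5\,e^{-\lambda_1^{b,D}t}\sigma_D(x)\sigma_D(y).
\]
If $D$ is connected, or if $j^b\ge\eps j$ a.e. on $D\times D$ for some $\eps>0$, then $p^b_D>0$ and one can take $C_5=C_5(\diam D)$, respectively $C_5=C_5(\diam D,\eps)$.
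\end{enumerate}
\end{thm}

Part (ii) needs no hypothesis on the large jumps; its two sides differ only in the value of one constant. In $\kappa$-fat sets, $p_D(t,x,y)\asymp\P_x(\tau_D>t)\P_y(\tau_D>t)\,p(t,x,y)$ for $t\le1$ by \cite[Theorem 1]{BGR}, where $p:=p_{\R^d}$. So (iii) gives a factorization of $p^b_D$ with the \emph{stable} survival probabilities. In $C^{1,\rm Dini}$ sets it gives explicit bounds, by \cite{CS}. In $C^{1,1}$ sets we recover the estimates of \cite[Theorem 1.2]{CY}; see Remark \ref{R:CY}.

Without thickness there is still a comparison theorem, with a constant that does not depend on $D$ at all.

\begin{thm}\label{T:all}
For all $A,K,N,T>0$ there is $C_6=C_6(d,\alpha,\beta,A,K,N,T)$ with the following property. If $D$ is any open set, and $b_1,b_2\in\B_A$ satisfy $j^{b_1}\le Kj^{b_2}$ a.e. on $D\times D$, then for $t\in(0,T]$ and $x,y\in D$,
\[
p^{b_1}_D(t,x,y)\le C_6\,p^{b_2}_D(t,x,y)+C_6\,t^N\frac{\sigma_D(x)\sigma_D(y)}{(1+|x-y|)^{d+\beta}} .
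\]
\end{thm}

Example \ref{Ex} shows that the last term cannot be omitted, and that Theorem \ref{T:main}(i) fails for general unbounded open sets. For bounded sets the stability question has a complete answer.

\begin{corollary}\label{C:iff}
Let $D$ be any bounded open set, $T>0$ and $b_1,b_2\in\B_A$. Then $p_D^{b_1}\le Cp_D^{b_2}$ on $(0,T]\times D\times D$ for some $C$ if and only if $j^{b_1}\le Kj^{b_2}$ a.e. on $D\times D$ for some $K$. In particular, $p^b_D\asymp p_D$ on $(0,T]\times D\times D$ if and only if $j^b\ge\eps j$ a.e. on $D\times D$ for some $\eps>0$.
\end{corollary}

\begin{corollary}\label{C:green}
There is $C_7=C_7(d,\alpha,\beta,A,\eps,L)$ such that $C_7^{-1}G_D\le G^b_D\le C_7G_D$ for every open set $D$ with $\diam D\le L$ and every $b\in\B_A$ with $j^b\ge\eps j$ a.e. on $D\times D$.
\end{corollary}

\noindent{\bf Strategy.} We sum the Duhamel series for the heat kernel. The scheme, based on a 3P inequality, is that of \cite{BJ,CW} in $\R^d$; it was used in smooth sets for gradient perturbations in \cite{CSXX}. No dual process is needed, and all dimensions are treated at once.

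\medskip\noindent{\bf Main difficulties.} In a general open set the size of $p_D$ is not known, so the 3P inequality cannot be checked by computation. We prove it in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Pointwise bounds on $\S^bp_D$ are replaced by a weighted $L^1$ bound that holds in every open set (Lemma \ref{L:L1}). The price is a small shift in time.
\item On very short time intervals, $p_D$ is a polynomial in $t$ up to a negligible error. This removes the shift (Lemma \ref{L:poly}).
\item What remains is $p_D$ times the expected number of certain jumps of the killed bridge. Paths with many such jumps are negligible (Lemma \ref{L:count}).
\end{enumerate}

Section \ref{S:pre} contains preliminaries, and Section \ref{S:3P} the 3P inequality. Section \ref{S:small} treats sets of small diameter. Theorem \ref{T:all} is proved in Section \ref{S:all}, and Theorem \ref{T:main}(i)--(iii) in Section \ref{S:thick}. Section \ref{S:large} deals with bounded sets and gives the counterexample.

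\section{Preliminaries}\label{S:pre}

This section recalls the facts that we use about $X^b$ and proves two lemmas on the stable process. Constants $c,C$ may change from line to line. They depend only on $d,\alpha,\beta,A,T$ and the parameters in the statement being proved. In small-time estimates we assume, as we may, that $T\ge1$.

\begin{proposition}\label{P:known}
Let $b\in\B_A$ and let $D$ be open.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.3]{CW}; see \cite[Section 1 and Proposition 2.1]{CY})} $X^b$ is the unique solution of the martingale problem for $\L^b$ on Schwartz functions. It has L\'evy system $(j^b(x,y)dy,t)$, and its transition density satisfies
\[
p^b(t,x,y)\le Ce^{Ct}\big(t^{-d/\alpha}\wedge(t|x-y|^{-d-\alpha}+t|x-y|^{-d-\beta})\big).
\]
\item {\rm(\cite[Theorem 3.2]{CY})} $p^b_D$ is continuous on $(0,\infty)\times D\times D$ and satisfies the Chapman--Kolmogorov equation.
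\item {\rm(\cite[Lemma 3.6 and Theorem 8.1(i)]{CY})} If $D$ is bounded, then $\P_x(\tau^b_D>t)\le Ce^{-\lambda_0t}$, where $C$ and $\lambda_0>0$ depend only on $d,\alpha,\beta,A,\diam D$. Moreover, there is a non-zero $\phi\ge0$ in $L^2(D)$ with $P^{b,D}_t\phi=e^{-\lambda_1^{b,D}t}\phi$ for all $t>0$.
\end{enumerate}
\end{proposition}

Dynkin's formula for a smooth bump function supported in $B(x,r)$ gives, for every bounded stopping time $\xi$,
\begin{equation}\label{e:dyn}
\P_x(|X^b_\xi-x|\ge r)\le C(r)\,\E_x[\xi];
\end{equation}
this device is familiar from \cite{BKK}. For the stable process we write $p(t,x,y)=p_t(y-x)$ and
\[
\psi_D(t,x):=\P_x(\tau_D>t),\quad \theta_D(t,x):=\E_x[\tau_D\wedge t],\quad \Psi_D(t,x,y):=\int_0^t\psi_D(s,x)\psi_D(t-s,y)\,ds .
\]
The functions $\psi_D,\theta_D,\sigma_D$ are continuous for $t>0$ and $x\in D$. Since $\theta_D$ is concave in $t$,
\begin{equation}\label{e:conc}
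t\psi_D(t,x)\le\theta_D(t,x)\le2\theta_D(t/2,x),\qquad (t/T)\sigma_D(x)\le\theta_D(t,x)\le T\sigma_D(x)\quad(t\le T).
\end{equation}

\begin{lemma}\label{L:count}
Let $U$ be open and let $J$ be a function on $U\times U$ with $0\le J\le j\wedge M$ and $\sup_z\int J(z,w)dw\le\Lambda$. Let $I\subset(0,t)$ be a Borel set. Let $a_k(x,y)$ be the integral defining $p_U(Jp_U)^k(t,x,y)$, with the $k$ times $s_1<\dots<s_k$ at which $J$ acts restricted to $I$. Then for $n\ge2$, $1\le k\le n$ and $x,y\in U$,
\[
a_k(x,y)\le(2n)^kp_U(t,x,y)+M\Lambda\frac{(\Lambda|I|)^{n-2}}{(n-2)!}\,\theta_U(t,x)\theta_U(t,y).
\]
\end{lemma}

\begin{proof}
Give each jump before $\tau_U$ the weight $\1_I(s)(J/j)(X_{s-},X_s)\in[0,1]$, and let $e_k$ be the $k$-th elementary symmetric function of these weights. By the L\'evy system formula and the Markov property,
\[
\int_Ua_k(x,y)g(y)\,dy=\E_x[e_k\,g(X_t);\,t<\tau_U],\qquad g\ge0 .
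\]
We have $(i+1)e_{i+1}\ge(e_1-i)e_i$. Hence $e_1\le e_2\le\dots\le e_n$ if $e_1\ge2n$, while $e_k\le(2n)^k$ otherwise. So $a_k\le(2n)^kp_U+a_n$ for a.e. $y$.

In $a_n$, the part $Jp_UJ\cdots p_UJ$ between the first and the last factor $p_U$ is at most $M\Lambda^{n-1}$ for fixed times. The two outer factors integrate to $\psi_U(s_1,x)$ and $\psi_U(t-s_n,y)$. Integrate $s_1$ and $s_n$ over $(0,t)$, and $s_2<\dots<s_{n-1}$ over $I$. This gives the claim for a.e. $y$. It extends to all $y$, because $a_k$ is lower semicontinuous in $y$ by Fatou's lemma and the right side is continuous.
\end{proof}

Parts (i)--(iii) of the next lemma are standard; compare \cite{BGR}. For fixed $t$, part (iv) is a form of intrinsic ultracontractivity \cite{Ku}.

\begin{lemma}\label{L:st}
Let $U,D$ be open, $t\in(0,T]$ and $x,y\in U$.
\begin{enumerate}
\item For every $k\ge0$, $|\partial_t^kp_U(t,x,y)|\le C_kt^{-k-2-d/\alpha}\sigma_U(x)\sigma_U(y)$.
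\item If $D\cap B(x,r)\subset U\subset D$, then $\theta_D(t,x)\le C\theta_U(t,x)$ and $\psi_D(t,x)\le\psi_U(t,x)+C\theta_U(t,x)$.
\item If $|x-y|\ge r$, then $p_U(t,x,y)\le C\sigma_U(y)$.
\item If $\diam U\le L$ and $U$ contains a ball of radius $\rho$, then
\[
\theta_U(t,x)\theta_U(t,y)+\Psi_U(t,x,y)\le Cp_U(t,x,y),\qquad\theta_U(t,x)\le C\psi_U(t,x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the spectral theorem, $|\partial_t^kp_U(t,x,y)|^2\le C_kt^{-2k}p_U(t/2,x,x)\,p_U(t/2,y,y)$. By the Chapman--Kolmogorov equation, $p_U(t/2,x,x)\le Ct^{-d/\alpha}\psi_U(t/6,x)^2$. Now use \eqref{e:conc}.

(ii) By \eqref{e:dyn} with $\xi=t\wedge\tau_U$, we have $\P_x(\tau_U\le t,\ \tau_U<\tau_D)\le C\theta_U(t,x)$. Both claims follow.

(iii) Let $V:=U\cap B(y,r/4)$. Then $p_U(t,y,x)=\E_y[p_U(t-\tau_V,X_{\tau_V},x);\tau_V<t]$. On the event $X_{\tau_V}\in U\cap B(y,r/2)$ the integrand is bounded, and this event contributes at most $C\theta_V(t,y)$ by \eqref{e:dyn}. The remaining part is at most $C\theta_V(t,y)$ by the L\'evy system formula, since $j$ is bounded on $V\times B(y,r/2)^c$ and $\int p_U(s,w,x)dw\le1$.

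(iv) Apply Lemma \ref{L:count} with $I=(0,t)$ and the constant kernel $J=\A(d,-\alpha)L^{-d-\alpha}$. Since $\int_U\psi_U(s,z)dz\ge c$ for $s\le T$, we have
\[
a_2(x,y)\ge c\,\theta_U(t/2,x)\theta_U(t/2,y),\qquad a_1=J\,\Psi_U,\qquad\int_Ua_1(x,y)\,dy\ge c\,\theta_U(t,x).
\]
The coefficient $M\Lambda(\Lambda T)^{n-2}/(n-2)!$ tends to $0$ as $n\to\infty$. For a fixed large $n$, the case $k=2$ therefore gives $\theta_U(t,x)\theta_U(t,y)\le Cp_U$. The case $k=1$ then gives $\Psi_U\le Cp_U$. Finally, integrate the case $k=1$ in $y$ and take $n$ large again; this gives $\theta_U\le C\psi_U$.
\end{proof}

\section{A 3P inequality in small open sets}\label{S:3P}

This section contains the main estimate. It concerns the stable process only. Put
\[
|\S|f(z):=\int_{\R^d}|f(z+w)+f(z-w)-2f(z)|\,\frac{dw}{|w|^{d+\beta}},\qquad H_h(z):=(h^{1/\alpha}+|z|)^{-d-\beta}.
\]
Then $|\S^bf|\le CA\,|\S|f$ and $\int H_h=ch^{-\beta/\alpha}$. For $0<s\le h$ we have
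\begin{equation}\label{e:H}
H_s*p_h\le C(h/s)^{\beta/\alpha}H_h,\qquad H_h\le C\,H_h*p_s,\qquad|\S|p_h\le CH_h .
\end{equation}
To see this, reduce to $h=1$ by scaling. For the first bound, split $\int H_s(w)p_1(z-w)dw$ at $|w|=(1+|z|)/2$. On the inner part $p_1(z-w)\le CH_1(z)$, and on the outer part $H_s(w)\le CH_1(z)$. The second bound follows by integrating over $|w|\le1$ only. For the third, recall that $p_1$ and its second derivatives are $O((1+|z|)^{-d-\alpha})$. Use Taylor's formula for $|w|\le1$ and the first bound for $|w|>1$.

Let $U$ be open, $\tau:=\tau_U$ and $y\in U$. By symmetry and Hunt's formula,
\begin{equation}\label{e:hunt}
p_U(s,z,y)=p_s(z-y)-\E_y[p_{s-\tau}(z-X_\tau);\tau<s]
\end{equation}
for every $z\in U$ and a.e. $z\notin U$. Hence, for $z\in U$,
\begin{equation}\label{e:Gam}
\Gamma_U(s,z,y):=\big(|\S|p_U(s,\cdot,y)\big)(z)\le CH_s(z-y)+C\,\E_y[H_{s-\tau}(z-X_\tau);\tau<s].
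\end{equation}

\begin{lemma}\label{L:L1}
For every open $U$, $h>0$ and $z,y\in U$,
\[
\int_0^h\!\int_Up_h(w-z)\,\Gamma_U(s,w,y)\,dw\,ds\le ChH_h(z-y).
\]
\end{lemma}

\begin{proof}
By \eqref{e:Gam} and the first bound in \eqref{e:H}, the left side is at most
\[
Ch\big(H_h(z-y)+\E_y[H_h(z-X_\tau);\tau<h]\big).
\]
By the second bound in \eqref{e:H} with $s=h-\tau$ and the strong Markov property, the expectation is at most $C\,\E_y[H_h(z-X_h)]=C\,H_h*p_h(z-y)\le CH_h(z-y)$.
\end{proof}

\begin{lemma}\label{L:poly}
Let $k\ge1$ and $\delta\le1$. If $u,v\in C^k([-1,1])$ take values in $[0,1]$ and $|u^{(k)}|,|v^{(k)}|\le\delta$, then
\[
u(-1)v(1)\le C_k\int_0^1uv\,ds+C_k\delta .
\]
\end{lemma}

\begin{proof}
For polynomials $f,g$ of degree less than $k$,
\[
\max_{[-1,1]}|f|\,\max_{[-1,1]}|g|\le C_k\int_0^1|fg|\,ds .
\]
This classical fact follows from compactness, since a product of non-zero polynomials is non-zero. Apply it to the Taylor polynomials of $u$ and $v$, which approximate them within $\delta$.
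\end{proof}

Write $(f\star g)(t,x,y):=\int_0^t\int_Uf(s,x,z)g(t-s,z,y)\,dz\,ds$.

\begin{proposition}\label{P:3P}
Let $N\ge1$ and $\gamma:=(\alpha-\beta)/2$. There is $C=C(d,\alpha,\beta,N)$ such that for every $\ell\in(0,1]$ and every open $U$ with $\diam U\le\ell$, the kernel
\[
F_U(t,x,y):=p_U(t,x,y)+t^N\sigma_U(x)\sigma_U(y)
\]
satisfies $F_U\star\Gamma_U\le C\ell^\gamma F_U$ on $(0,\ell^\alpha/2]\times U\times U$.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we show that
\begin{equation}\label{e:3P}
p_U\star\Gamma_U\le C\ell^\gamma F_U\qquad\text{for }t\le\ell^\alpha .
\end{equation}
Fix $t,x,y$. Put $u(s,z):=p_U(s,x,z)$, $v(s,w):=p_U(t-s,w,y)$, $\sigma:=\sigma_U$ and $\eps:=\gamma/(2\alpha)$.

\emph{Step 1: reduction to a bounded kernel.} The intervals $[m,2m]$ and $[t-2m,t-m]$, with $m=2^{-i}t$ and $i\ge2$, tile $(0,t)$. Cut each of them into $\lceil2m^{-\eps}\rceil$ equal pieces. A piece $I=[s_0,s_0+h]$ has $m^{1+\eps}/3\le h\le m^{1+\eps}/2$. For $s\in I$, the Chapman--Kolmogorov equation and $p_{s'}\le Cp_h$ for $h\le s'\le2h$ give
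\begin{align*}
u(s,z')&\le C\int_Uu(s_0-h,z)\,p_h(z'-z)\,dz,\\
\Gamma_U(t-s,z',y)&\le\int_U\Gamma_U(s_0+h-s,z',w)\,v(s_0+h,w)\,dw .
\end{align*}
By Lemma \ref{L:L1}, the contribution of $I$ to $p_U\star\Gamma_U$ is thus at most
\begin{equation}\label{e:piece}
Ch\int_U\!\int_Uu(s_0-h,z)H_h(z-w)v(s_0+h,w)\,dz\,dw .
\end{equation}

Let $\mu:=2+d/\alpha$ and fix an integer $k$ with $\eps k\ge N+2\mu+2$. The interval $[s_0-h,s_0+h]$ is at distance at least $m/2$ from $\{0,t\}$. By Lemma \ref{L:st}(i) and $\sigma\le1$, the function $s\mapsto u(s_0+hs,z)$ is bounded on $[-1,1]$ by $Cm^{-\mu}\sigma(x)$, and its $k$-th derivative by $Cm^{\eps k-\mu}\sigma(x)$. The same holds for $v$, with $\sigma(y)$. Lemma \ref{L:poly} gives
\[
h\,u(s_0-h,z)v(s_0+h,w)\le C\int_Iu(s,z)v(s,w)\,ds+Ch\,m^{N+2}\sigma(x)\sigma(y).
\]
Insert this in \eqref{e:piece}, use $\int_U\int_UH_h\le C\ell^dh^{-\beta/\alpha}\le C\ell^\gamma m^{-2}$, and sum over the pieces. Writing $h(s)$ for the length of the piece that contains $s$, we obtain
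\begin{equation}\label{e:step1}
p_U\star\Gamma_U\le C\int_0^t\!\int_U\!\int_Uu(s,z)H_{h(s)}(z-w)v(s,w)\,dz\,dw\,ds+C\ell^\gamma t^N\sigma(x)\sigma(y).
\end{equation}

\emph{Step 2: counting jumps.} Let $r$ run over $\{2^{-i}\ell:i\ge0\}$, and put
\[
J_r(z,w):=\A(d,-\alpha)r^{-d-\alpha}\1_{\{|z-w|\le r\}},\qquad I_r:=\{s\in(0,t):h(s)\le r^\alpha\}.
\]
Since $h(s)^{1/\alpha}\le\ell$ and $|z-w|\le\ell$, there is a least such $r$ with $r\ge h(s)^{1/\alpha}\vee|z-w|$. It shows that
\[
H_{h(s)}(z-w)\le C\sum_rr^{\alpha-\beta}\1_{I_r}(s)J_r(z,w).
\]
Lemma \ref{L:count} applies to $J_r$ and $I_r$, with $M=Cr^{-d-\alpha}$ and $\Lambda=Cr^{-\alpha}$. Since $h(s)\ge c\,(s\wedge(t-s))^{1+\eps}$,
\[
|I_r|\le t\wedge Cr^{\alpha/(1+\eps)}\le Ct^\eps r^{\alpha(1-2\eps)},\qquad\text{so}\quad\Lambda|I_r|\le C't^\eps r^{-\gamma}.
\]
Choose $n:=2+\lceil C''r^{-\gamma}\rceil$, where $C'':=(2eC')\vee(N/\eps)$. As $t,r\le1$,
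\[
\frac{(\Lambda|I_r|)^{n-2}}{(n-2)!}\le\Big(\frac{t^\eps}{2}\Big)^{n-2}\le t^N2^{-r^{-\gamma}} .
\]
By Lemma \ref{L:count} with $k=1$, the integral in \eqref{e:step1} is at most
\[
C\sum_rr^{\alpha-\beta}\Big(r^{-\gamma}p_U(t,x,y)+r^{-d-2\alpha}2^{-r^{-\gamma}}t^N\sigma(x)\sigma(y)\Big)\le C\ell^\gamma F_U(t,x,y).
\]
This proves \eqref{e:3P}.

\emph{Step 3: the second part of $F_U$.} Let $t_0:=\ell^\alpha/2$. By scaling, $\sup_z\psi_U(t_0,z)\le\P_0(\tau_{B(0,1)}>1/2)<1$. The Markov property and symmetry then give
\[
\sigma(z)\le\E_z[\tau_U]\le C\theta_U(t_0,z)=C\int_0^{t_0}\!\int_Up_U(s,x',z)\,dx'ds .
\]
Hence, by \eqref{e:3P},
\[
\int_0^{t_0}\!\int_U\sigma(z)\Gamma_U(s,z,y)\,dz\,ds\le C\int_0^{2t_0}\!\int_U(p_U\star\Gamma_U)(s,x',y)\,dx'ds\le C\ell^\gamma\sigma(y).
\]
Multiply by $t^N\sigma(x)$ and add \eqref{e:3P}.
\end{proof}

\section{Heat kernel estimates on small sets}\label{S:small}

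In this section we justify Duhamel's formula and sum the resulting series.

\begin{thm}\label{T:small}
Let $N\ge1$. There is $r_0=r_0(d,\alpha,\beta,A,N)\in(0,1]$ such that for every open $U$ with $\diam U\le r_0$, every $b\in\B_A$, $t\in(0,T]$ and $x,y\in U$,
\[
p^b_U\le2p_U+Ct^N\sigma_U(x)\sigma_U(y),\qquad p_U\le2p^b_U+Ct^N\sigma_U(x)\sigma_U(y).
\]
\end{thm}

\begin{proof}
Exhaust $U$ by the interiors $U_n$ of finite unions of closed dyadic cubes. By quasi-left continuity, $\tau^b_{U_n}\uparrow\tau^b_U$ a.s. So $p^b_{U_n}(t,x,y)\uparrow p^b_U(t,x,y)$ for a.e. $y$, and likewise for $b=0$. Also $\sigma_{U_n}\le\sigma_U$. By continuity of the kernels we may thus assume that $U$ is such a set. Its boundary points satisfy an exterior cone condition, so they are regular for the stable process.

Put $\Gamma^b(s,z,y):=(\S^bp_U(s,\cdot,y))(z)$, so that $|\Gamma^b|\le CA\,\Gamma_U$. The norm
\[
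\|f\|_\lambda:=\sup_{y\in U}\int_0^\infty\!\int_Ue^{-\lambda t}|f(t,x,y)|\,dx\,dt
\]
satisfies $\|f\star g\|_\lambda\le\|f\|_\lambda\|g\|_\lambda$. By \eqref{e:Gam}, $\|\Gamma_U\|_\lambda\le C\lambda^{\beta/\alpha-1}$. By Proposition \ref{P:known}(i), $\|p^b_U\|_\lambda<\infty$ for large $\lambda$. Take $\lambda$ so large that also $\|\Gamma^b\|_\lambda\le1/2$.

Let $g\in C_c^\infty(U)$ and $f:=\int_0^\infty e^{-\lambda s}P^U_sg\,ds$. By \eqref{e:hunt}, $f$ is the $\lambda$-potential in $\R^d$ of $g$ minus a finite signed measure on $U^c$. So $f$ is smooth in $U$ and $(\lambda-\Delta^{\alpha/2})f=g$ there. By regularity of $\partial U$, $f$ is continuous on $\R^d$ and vanishes off $U$. Let $V$ be open with $\overline V\subset U$. The mollifications of $f$ converge to $f$ uniformly on $\R^d$ and in $C^2$ near $\overline V$. Hence Dynkin's formula gives
\[
\E_x\big[e^{-\lambda\tau^b_V}f(X^b_{\tau^b_V})\big]=f(x)+\E_x\int_0^{\tau^b_V}e^{-\lambda s}(\S^bf-g)(X^b_s)\,ds .
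\]
Let $V\uparrow U$. The left side tends to $0$. Since $\|p^b_U\star\Gamma_U\|_\lambda<\infty$, dominated convergence applies on the right for a.e. $x$. The resulting identity says that the Laplace transform in $t$ of $p^b_U-p_U-p^b_U\star\Gamma^b$, tested against $g(y)$, vanishes. As $g$ and large $\lambda$ are arbitrary,
\[
p^b_U=p_U+p^b_U\star\Gamma^b\quad\text{for a.e. }(t,x,y).
\]
We iterate this identity. Since $\|\Gamma^b\|_\lambda\le1/2$, the remainders tend to $0$, and $p^b_U=\sum_{n\ge0}p_U\star(\Gamma^b)^{\star n}$ a.e.

By Proposition \ref{P:3P} we can choose $r_0$ so small that $F_U\star|\Gamma^b|\le\frac13F_U$ for $t\le t_0:=r_0^\alpha/2$. Then $|p^b_U-p_U|\le\frac12F_U$ for $t\le t_0$, first a.e. and then everywhere by continuity. This gives both inequalities for $t\le t_0$. In particular $p^b_U(t_0/2,x,y)\le C\sigma_U(x)\sigma_U(y)$, by Lemma \ref{L:st}(i). By the Chapman--Kolmogorov equation, $p^b_U$ and $p_U$ are then at most $C\sigma_U(x)\sigma_U(y)$ for $t_0\le t\le T$, which covers the remaining times.
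\end{proof}

\section{Small-time estimates: arbitrary open sets}\label{S:all}

This section proves Theorem \ref{T:all}. We split the paths at their large jumps and show that, between two such jumps, the process essentially stays in a small set. Let $D$ be any open set, and drop the index $D$ from $\sigma,\psi,\theta,\Psi$. Fix an integer $N\ge3$, take $r_0$ from Theorem \ref{T:small}, and put
\[
r:=(r_0/6)\wedge(R_1/4),\qquad m:=4N+1,\qquad R:=r/(2m+1).
\]
Let $\zeta$ be the minimum of $\tau^b_D$ and the time of the first jump of size greater than $R$. Put $Q_tg(x):=\E_x[g(X^b_t);t<\zeta]$, and let $q\le p^b_D$ be a jointly measurable density of $Q_t$. Relations involving $q$ are understood for a.e. $y$. With $J_R:=j^b\1_{\{|x-y|>R\}}$, the L\'evy system formula and the strong Markov property give
\begin{equation}\label{e:meyer}
p^b_D=\sum_{n\ge0}q(J_Rq)^n ;
\end{equation}
the $n$-th term comes from the paths with exactly $n$ jumps larger than $R$.

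An \emph{$r$-chain} with $n\ge1$ steps is a sequence $x_0,\dots,x_n$ in $D$ with $|x_i-x_{i-1}|<r$. Let $n_D(x,y)\in\{1,2,\dots,\infty\}$ be the least number of steps of an $r$-chain from $x$ to $y$.

\begin{lemma}\label{L:loc}
For $t\le T$ and $n=n_D(x,y)$,
\[
q(t,x,y)\le p^b_{D\cap B(x,3r)}(t,x,y)+C\sigma(x)\sigma(y)\frac{(Ct)^{Nn}}{(Nn)!},
\]
where the last term is $0$ if $n=\infty$.
\end{lemma}

\begin{proof}
Let $\xi_0:=0$, and let $\xi_{k+1}$ be the first exit time of $X^b$ from $B(X^b_{\xi_k},R)$ after $\xi_k$. Before $\zeta$, the path stays within $2R$ of $X^b_{\xi_k}$ during $[\xi_k,\xi_{k+1}]$. By \eqref{e:dyn}, $\P_z(\xi_1\le s)\le Cs$ for all $z$ and $s$. Hence $\P_z(\xi_k\le s)\le(Cs)^k/k!$ by induction. By \eqref{e:dyn} and Theorem \ref{T:small},
\[
\P_x(\xi_1\le t,\ \xi_1<\zeta)\le C\,\E_x[t\wedge\tau^b_{D\cap B(x,R)}]\le C\sigma(x).
\]
So the strong Markov property gives, for $k\ge1$,
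\begin{equation}\label{e:xi}
\P_x(\xi_k\le t,\ \xi_k<\zeta)\le C\sigma(x)\frac{(Ct)^{k-1}}{(k-1)!}.
\end{equation}

Fix $y_0\in D$ and a bounded $g\ge0$ vanishing off $D\cap B(y_0,R/2)$. We claim that
\begin{equation}\label{e:f}
f(t):=\sup\{Q_sg(z):s\le t,\ z\in D\setminus B(y_0,R)\}\le C\int g\sigma\qquad(t\le T).
\end{equation}
For such $z$, let $U:=D\cap B(z,R)$ if $|z-y_0|\ge3R$, and $U:=D\cap B(z,4R)$ otherwise. In both cases, on $\{\tau^b_U<\zeta\}$ we have $\tau^b_U\ge\xi_1$ and $X^b_{\tau^b_U}\notin B(y_0,R)$. Also $P^{b,U}_sg(z)\le C\int g\sigma$, by Theorem \ref{T:small} and Lemma \ref{L:st}(iii). Since $f$ is non-decreasing and $\P_z(\xi_1\le s')\le Cs'$,
\[
Q_sg(z)\le C\int g\sigma+\E_z[f(s-\xi_1);\xi_1\le s]\le C\int g\sigma+C\int_0^sf(s')\,ds' .
\]
As $f$ is bounded, Gronwall's lemma gives \eqref{e:f}.

Let $n_0:=n_D(x,y_0)$, so that $n_D(x,y)\le n_0+1$ for $y\in D\cap B(y_0,R/2)$. Put $U:=D\cap B(x,3r)$.

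Suppose $n_0\le2$. On $\{\tau^b_U<\zeta\}$ we have $\tau^b_U>\xi_m$, because $2mR<r$, and $X^b_{\tau^b_U}\notin B(y_0,R)$. By \eqref{e:xi}, \eqref{e:f} and the strong Markov property at $\tau^b_U$,
\begin{equation}\label{e:Q}
Q_tg(x)\le P^{b,U}_tg(x)+C\sigma(x)\frac{(Ct)^{k-1}}{(k-1)!}\int g\sigma
\end{equation}
with $k=m$.

Suppose $3\le n_0<\infty$, and let $k:=m(n_0-2)$. If $s\le\xi_k$ and $s<\zeta$, then the points $X^b_{\xi_{im}}$ with $\xi_{im}<s$, followed by $X^b_s$, form an $r$-chain from $x$ with at most $n_0-2$ steps. Hence $|X^b_s-y_0|\ge r$. The strong Markov property at $\xi_k$ gives \eqref{e:Q} again. If $n_0=\infty$, the same argument applies to every multiple $k$ of $m$, and the last term disappears in the limit.

In both finite cases $k-1\ge N(n_0+1)$. It remains to use $(Ct)^{i}/i!\le e^{CT}(Ct)^{i'}/i'!$ for $i'\le i$, and to cover $D$ by countably many balls $B(y_0,R/2)$.
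\end{proof}

Put $E(t,x,y):=t^N\sigma(x)\sigma(y)e^{-2|x-y|}$ and $\bar\pi:=\pi+E$. Since $n_D(x,y)\ge1\vee(|x-y|/r)$, Lemma \ref{L:loc} and Theorem \ref{T:small} give
\begin{equation}\label{e:qE}
q\le p^b_{D\cap B(x,3r)}+CE\le2p_{D\cap B(x,3r)}+CE\le C\bar\pi .
\end{equation}

\begin{lemma}\label{L:prod}
Let $W$ be a $K$-profile and $t\le T$. Then
\begin{align}
\bar\pi W\bar\pi&\le CW(|x-y|)\big(\Psi(t,x,y)+\theta(t,x)\theta(t,y)\big),\label{e:p1}\\
\bar\pi(W\bar\pi)^n&\le C^n\frac{t^{n-2}}{(n-2)!}\,W(|x-y|)\,\theta(t,x)\theta(t,y),\qquad n\ge2.\label{e:p2}
\end{align}
If $n\ge0$ and one of the factors $\bar\pi$ in $\bar\pi(W\bar\pi)^n$ is replaced by $E$, the product is at most $C^{n+1}t^NW(|x-y|)\sigma(x)\sigma(y)$.
\end{lemma}

\begin{proof}
The doubling property gives $W(u)\le Ce^aW(u+a)$ for $u,a\ge0$, and, together with integrability, $\int W(|x-z|)W(|z-y|)dz\le CW(|x-y|)$. For a symmetric kernel $f\ge0$ put $[f](s,x):=\int f(s,x,z)e^{|x-z|}dz$. These two inequalities show, for $n\ge1$, that
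\[
f_0Wf_1\cdots Wf_n\le C^nW(|x-y|)\int_{s_0+\dots+s_n=t}[f_0](s_0,x)\,[f_n](s_n,y)\prod_{0<i<n}\sup_z[f_i](s_i,z).
\]
For $s\le t$ we have
\[
[E](s,x)\le Ct^N\sigma(x),\qquad[\bar\pi](s,x)\le C\psi(s,x)+Ct^N\sigma(x)\le C,\qquad\int_0^t[\bar\pi](s,x)\,ds\le C\theta(t,x),
\]
the last by \eqref{e:conc}. All assertions with $n\ge1$ follow. For $n=0$, use $e^{-2u}\le CW(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
We may assume that $N\ge3$ is an integer. Let $p_i$, $q_i$, $J_i$ denote $p^b_D$, $q$, $J_R$ for $b=b_i$. Call a kernel \emph{negligible} if it is at most $Ct^NW_\beta(|x-y|)\sigma(x)\sigma(y)$. Since $J_i\le CW_\beta$, \eqref{e:qE} and \eqref{e:p2} show that
\begin{equation}\label{e:tail}
\sum_{k\ge N+2}2^kq_i(J_iq_i)^k\quad\text{is negligible for }i=1,2 .
\end{equation}
By \eqref{e:meyer} it is enough to estimate $q_1(J_1q_1)^n$ for $n\le N+1$. By \eqref{e:qE} and the second inequality of Theorem \ref{T:small} for $b_2$, we have $q_1\le C(p_2\wedge\pi)+CE$. Expand the product. The terms containing $E$ are negligible by Lemma \ref{L:prod}. Since $J_1\le KJ_2$ a.e., the remaining term is at most a constant times
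\[
p_2(J_2p_2)^n=\sum_{k\ge n}\binom kn q_2(J_2q_2)^k\le2^{N+1}p_2+\sum_{k\ge N+2}2^kq_2(J_2q_2)^k ,
\]
where we used \eqref{e:meyer} twice. By \eqref{e:tail}, the theorem follows for a.e. $y$, and then for all $y$ by continuity.
\end{proof}

\section{Small-time estimates: thick open sets}\label{S:thick}

This section proves Theorem \ref{T:main}(i)--(iii). In thick sets the additive error can be absorbed.

\begin{proposition}\label{P:bdd}
Let $V$ be an open set with $\diam V\le L$ that contains a ball of radius $\rho$. If $b\in\B_A$ and $j^b\ge\eps j$ a.e. on $V\times V$, then $C^{-1}p_V\le p^b_V\le Cp_V$ on $(0,T]\times V\times V$.
\end{proposition}

\begin{proof}
We also have $j^b\le Cj$ on $V\times V$. By Lemma \ref{L:st}(iv) and \eqref{e:conc}, $t^3\sigma_V(x)\sigma_V(y)\le Ct\,p_V$. So Theorem \ref{T:all} with $N=3$ gives $p^b_V\le Cp_V$ and $p_V\le Cp^b_V+Ct\,p_V$. The latter yields $p_V\le Cp^b_V$ for small $t$, and then for $t\le T$ by the Chapman--Kolmogorov equation.
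\end{proof}

For the rest of the section $D$ is thick, $t\le T$, and we use the notation of Section \ref{S:all} with $N=3$. Parts (ii) and (iv) of Lemma \ref{L:st}, applied to $D\cap B(x,R_1)$, give
\begin{equation}\label{e:psi}
\theta(t,x)\le C\psi(t,x),\qquad\psi(t,x)\le C\psi_{D\cap B(x,R_1)}(t,x).
\end{equation}
In particular,
\begin{equation}\label{e:thPsi}
\theta(t,x)\theta(t,y)\le C\theta(t,x)\psi(t,y)\le C\Psi(t,x,y).
\end{equation}

\begin{lemma}\label{L:near}
Let $|x-y|<R_1$ and $V:=D\cap B(x,2R_1)$. Then $t^2\sigma(x)\sigma(y)\le Cp_V(t,x,y)$ and $p_D(t,x,y)\le Cp_V(t,x,y)$.
\end{lemma}

\begin{proof}
The set $V$ contains $D\cap B(x,R_1)$ and $D\cap B(y,R_1)$. By \eqref{e:psi} and Lemma \ref{L:st}(iv), $\Psi\le C\Psi_V\le Cp_V$. With \eqref{e:thPsi} and \eqref{e:conc} this gives the first claim. By \eqref{e:meyer}, \eqref{e:qE} and Lemma \ref{L:prod} for $b=0$, and by \eqref{e:thPsi}, we have $p_D\le p_{D\cap B(x,3r)}+C\Psi\le Cp_V$. This holds for a.e. $y\in D\cap B(x,R_1)$, and so for all such $y$ by continuity.
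\end{proof}

\begin{lemma}\label{L:chain}
If $x$ and $y$ are joined by an $(R_1/4)$-chain with $n$ steps, then
\[
\pi(J^b\pi)^{n-1}(t,x,y)\ge c^n\frac{t^{3n-1}}{(3n-1)!}\,\sigma(x)\sigma(y).
\]
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_n$ be the chain and $\rho:=\rho(R_1/4)$. For $0<i<n$ choose a ball of radius $\rho$ in $D\cap B(x_i,R_1/4)$, and let $B_i$ be the concentric ball of radius $\rho/2$. Then $\sigma\ge c$ on $B_i$, and $J^b\ge c$ on $B_i\times B_i$ by \eqref{e:R1}. Restrict both variables of the $i$-th factor $J^b$ to $B_i$. Each factor $\pi$ then joins two points $z,w$ with $|z-w|<R_1$, so $\pi(s,z,w)\ge cs^2\sigma(z)\sigma(w)$ by Lemma \ref{L:near}. Finally, $\int_{s_1+\dots+s_n=t}\prod s_i^2=2^nt^{3n-1}/(3n-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)--(iii)]
(ii) For the lower bound, define $b'$ by $j^{b'}=j^b-\frac12J^b$. Since $J^b(x,x+z)$ is even in $z$ and at most $C|z|^{-d-\beta}$, we have $b'\in\B_{A'}$ with $A'=A'(d,\alpha,\beta,A)$. By \eqref{e:R1}, $j^{b'}\ge j/4$ when $|x-y|<4R_1$. For $|x-y|<R_1$ and $V$ as in Lemma \ref{L:near}, Proposition \ref{P:bdd} gives $p^{b'}_D\ge p^{b'}_V\ge cp_V\ge cp_D$. That is, $p^{b'}_D\ge c\pi$.

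We now use Meyer's construction \cite{Meyer}, \cite[Remark 3.4]{BBCK}, and add to $X^{b'}$ jumps with the intensity $\frac12J^b(x,y)dy$, whose total mass is bounded. The resulting process solves the martingale problem for $\L^b$, so it is $X^b$. Decomposing according to the number of added jumps, we get
\[
p^b_D\ge e^{-CT}\sum_{n\ge0}2^{-n}p^{b'}_D(J^bp^{b'}_D)^n\ge\Pi^b_c .
\]

For the upper bound, Theorem \ref{T:small} and Lemma \ref{L:near} give $p^b_{D\cap B(x,3r)}\le C\pi$. By Lemma \ref{L:chain}, the last term in Lemma \ref{L:loc} is at most $C^n\pi(J^b\pi)^{n-1}$. Hence $q\le\Pi^b_C$. Also $J_R\le C'J^b$. By \eqref{e:meyer},
\[
p^b_D\le\sum_{n\ge0}\Pi^b_C\,(C'J^b\,\Pi^b_C)^n=\sum_{k\ge0}C^{k+1}(1+C')^k\pi(J^b\pi)^k\le\Pi^b_{C(1+C')} .
\]

So far both bounds hold for a.e. $y$. For $n\ge1$, $\pi(J^b\pi)^n$ is continuous in $y$, because it is the integral of a bounded function against $\pi(\cdot,\cdot,y)$, which depends continuously on $y$ in $L^1((0,t)\times D)$. The series converges uniformly by \eqref{e:p2}. The term $\pi$ is continuous in $y$ except on the sphere $|x-y|=R_1$, where it equals its limit from outside. So the bounds hold for all $y$.

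(iii) If $J^b\le KW$, then (ii), Lemma \ref{L:prod} and \eqref{e:thPsi} give $p^b_D\le C(\pi+W\Psi)$. Suppose $J^b\ge K^{-1}W$. We have $W(|z-w|)\ge cW(|x-y|)$ when $|z-x|<R_1$ and $|w-y|<R_1$. Moreover, $\int\pi(s,x,z)dz\ge\psi_{D\cap B(x,R_1)}(s,x)\ge c\psi(s,x)$ by \eqref{e:psi}. Hence $\pi J^b\pi\ge cW\Psi$, and (ii) gives $p^b_D\ge c(\pi+W\Psi)$. For $b=0$ these two bounds read $p_D\asymp\pi+W_\alpha\Psi$. Since $W\asymp W_\alpha$ on the support of $\pi$, we conclude that $\pi+W\Psi\asymp(W/W_\alpha)p_D$.

(i) The lower bound is the term $n=0$ in (ii). The upper bound is (iii) with $W=W_\beta$.
\end{proof}

\begin{remark}\label{R:CY}
Let $D$ be a $C^{1,1}$ open set, so that $p_D$ and $\sigma_D$ are explicit by \cite{CKS1}. For $0\le a\le A$ take $W=(W_\alpha+aW_\beta)/(1+a)$, for which $W/W_\alpha\asymp1+a|x-y|^{\alpha-\beta}$. Then Theorem \ref{T:main}(iii) gives parts (i) and (iii) of \cite[Theorem 1.2]{CY}. Part (ii) of that theorem follows from Theorem \ref{T:main}(i), (ii) and Lemma \ref{L:chain}, by placing a chain along a curve from $x$ to $y$.
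\end{remark}

\begin{remark}
Let $d\ge2$ and $1<\alpha<2$, and replace $\S^b$ by $a(x)\cdot\nabla$ with $|a|\le A$. The proofs of Theorem \ref{T:all} and Proposition \ref{P:bdd} use of the perturbed process only \eqref{e:H}, the upper bound on its jump kernel, and Proposition \ref{P:known}(i), (ii). Uniqueness is not needed there, and test functions in $C_c^\infty$ suffice. Now \eqref{e:H} holds with $\beta=1$ and $|\S|f:=|\nabla f|$, and the other facts are in \cite{BJ,CKS2}, with jump kernel $j$. So Proposition \ref{P:bdd} also proves the heat kernel part of \cite[Conjecture 1.5]{CKS2} for bounded drifts, in every bounded open set. Unbounded drifts in the Kato class are not covered.
\end{remark}

\section{Bounded sets, large time and a counterexample}\label{S:large}

This section completes the proofs of the results in the Introduction. Let $D$ be a bounded open set and $\sigma:=\sigma_D$. Call two points of $D$ equivalent if they are joined by an $(R_1/4)$-chain. The classes are open and at mutual distance at least $R_1/4$, so there are finitely many, say $D_1,\dots,D_m$. In a shortest chain, any two non-consecutive points are at distance at least $R_1/4$. Hence there is $n_*$, depending only on $d$, $R_1$ and $\diam D$, such that any two equivalent points are joined by a chain with exactly $n_*$ steps (repetitions are allowed).

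Given $b\in\B_A$, write $i\to k$ if $j^b>0$ on a subset of $D_i\times D_k$ of positive measure. Say that $i$ \emph{leads to} $k$ if there is a sequence of arrows from $i$ to $k$. Note that $i\to i$.

\begin{lemma}\label{L:class}
There are $N,c>0$, depending also on $D$ and $b$, such that the following holds on $(0,T]\times D_i\times D_k$. If $i$ leads to $k$, then $p^b_D\ge ct^N\sigma(x)\sigma(y)$. Otherwise $p^b_D=0$.
\end{lemma}

\begin{proof}
We use Theorem \ref{T:main}(ii). If $\pi(s,z,w)>0$ for some $z\in D_{i'}$ and $w\in D_{k'}$, then $i'\to k'$ by \eqref{e:R1}. So every term of $\Pi^b_C$ vanishes on $D_i\times D_k$ unless $i$ leads to $k$.

Now let $i=i_0\to\dots\to i_l=k$. By Lemma \ref{L:chain}, the kernel $f:=\pi(J^b\pi)^{n_*-1}$ is at least $ct^{3n_*-1}\sigma(x)\sigma(y)$ within each class. For each arrow $i'\to k'$ we have $\int_{D_{i'}}\int_{D_{k'}}\sigma(z)J^b(z,w)\sigma(w)\,dw\,dz>0$. Hence $f(J^bf)^l\ge ct^N\sigma(x)\sigma(y)$ on $D_i\times D_k$ for some $N$. Up to a constant factor, $f(J^bf)^l$ is one of the terms of $\Pi^b_{1/C_2}$.
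\end{proof}

\begin{proof}[Proof of Corollary \ref{C:iff}]
Suppose $j^{b_1}\le Kj^{b_2}$ a.e. Then every arrow for $b_1$ is an arrow for $b_2$. By Lemma \ref{L:class}, $p^{b_2}_D\ge ct^N\sigma(x)\sigma(y)$ wherever $p^{b_1}_D>0$. Theorem \ref{T:all} with this $N$ gives $p^{b_1}_D\le Cp^{b_2}_D$.

Conversely, let $f,g\in C_c^\infty(D)$ be non-negative with disjoint supports. By Dynkin's formula, $P^{b,D}_tg=g+\int_0^tP^{b,D}_s\L^bg\,ds$ in $D$. The semigroup is strongly continuous on $L^2(D)$, so
\[
\lim_{t\to0}\frac1t\int_DfP^{b,D}_tg=\int_D\!\int_Df(x)j^b(x,y)g(y)\,dy\,dx .
\]
Thus $p^{b_1}_D\le Cp^{b_2}_D$ implies $j^{b_1}\le Cj^{b_2}$ a.e. on $D\times D$. The last assertion follows because $j^b\le Cj$ on $D\times D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(iv)]
By Theorem \ref{T:all} with $b_2=0$ and Lemma \ref{L:st}(i), $p^b_D(T/2,x,y)\le C\sigma(x)\sigma(y)$. With Proposition \ref{P:known}(iii) this gives, for $t\ge T$,
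\begin{equation}\label{e:lt}
p^b_D(t,x,y)\le C\sigma(x)\sigma(y)\int_D\P_z(\tau^b_D>t-T)\,dz\le Ce^{-\lambda_0t}\sigma(x)\sigma(y).
\end{equation}
Here $C$ depends on $D$ only through $\diam D$.

If $p^b_D>0$, then Lemma \ref{L:class} and \eqref{e:lt} give
\begin{equation}\label{e:IU}
p^b_D(T,x,y)\asymp\sigma(x)\sigma(y).
\end{equation}
If $D$ is connected, there is only one class, and the lower bound in \eqref{e:IU} follows from Theorem \ref{T:main}(ii) and Lemma \ref{L:chain}. If $j^b\ge\eps j$, it follows from Proposition \ref{P:bdd} and Lemma \ref{L:st}(iv). In these two cases $p^b_D>0$, and the constants have the stated dependence.

Write $\lambda_1:=\lambda_1^{b,D}$. Since $\phi=e^{\lambda_1T}P^{b,D}_T\phi$, \eqref{e:IU} shows that a suitable multiple of $\phi$ is comparable to $\sigma$. Hence $P^{b,D}_t\sigma\asymp e^{-\lambda_1t}\sigma$ for all $t\ge0$. Taking $t=T$ and using \eqref{e:IU}, we get $e^{-\lambda_1T}\asymp\int_D\sigma^2\asymp1$. Therefore, for $t\ge T$,
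\[
p^b_D(t,x,y)\asymp\sigma(y)\,P^{b,D}_{t-T}\sigma(x)\asymp e^{-\lambda_1t}\sigma(x)\sigma(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:green}]
Integrate Theorem \ref{T:all} over $t\le1$ and \eqref{e:lt} over $t\ge1$. This gives
\[
G^b_D\le CG_D+C\sigma(x)\sigma(y),\qquad G_D\le CG^b_D+C\sigma(x)\sigma(y).
\]
It remains to show $\sigma(x)\sigma(y)\le CG^b_D(x,y)$, which includes the case $b=0$. Apply Lemma \ref{L:count} with $J=\A(d,-\alpha)L^{-d-\alpha}$, $k=1$ and $n=4$, and then Theorem \ref{T:all} with $N=2$. For $t\le1$ we obtain
\[
\Psi_D(t,x,y)\le Cp^b_D(t,x,y)+Ct^2\sigma(x)\sigma(y).
\]
For $t_0\le1$ we have $\int_0^{t_0}\Psi_D\,dt\ge\theta_D(t_0/2,x)\theta_D(t_0/2,y)\ge\frac14t_0^2\sigma(x)\sigma(y)$. Hence $(\frac14t_0^2-Ct_0^3)\sigma(x)\sigma(y)\le CG^b_D(x,y)$. Choose $t_0$ small.
\end{proof}

\begin{example}\label{Ex}
Let $b(x,z):=\1_{\{|z|\le1\}}$. Then $X^b$ is a symmetric L\'evy process and $j\le j^b\le Cj$. Let $D$ be a union of balls $B_k$ with radii $r_k\le1/4$, $r_k\to0$, such that $\operatorname{dist}(B_k,D\setminus B_k)\ge L_k:=\exp(r_k^{-2})$. Let $\phi_k\ge0$ be the $L^2$-normalized principal eigenfunction of $-\Delta^{\alpha/2}$ in $B_k$. Its eigenvalue is $\lambda r_k^{-\alpha}$ for a constant $\lambda$, so
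\[
(P^D_1\phi_k,\phi_k)\ge\exp(-\lambda r_k^{-\alpha}).
\]
For $f$ supported in $B_k$, the jumps with $2r_k<|z|\le1$ make the Dirichlet form of $X^b$ exceed the stable one by at least $cr_k^{-\beta}\|f\|_2^2$. Hence $\lambda_1^{b,B_k}\ge\lambda r_k^{-\alpha}+cr_k^{-\beta}$. By the strong Markov property and Proposition \ref{P:known}(i), $p^b_D(1,x,y)\le p^b_{B_k}(1,x,y)+CL_k^{-d-\beta}$ for $x,y\in B_k$. Thus
\[
(P^{b,D}_1\phi_k,\phi_k)\le\exp(-\lambda r_k^{-\alpha}-cr_k^{-\beta})+C\exp(-r_k^{-2}).
\]
The quotient of the two inner products tends to $0$. So $\inf_{x,y\in B_k}p^b_D(1,x,y)/p_D(1,x,y)\to0$ as $k\to\infty$, although the jump kernels are comparable and $|x-y|\to0$.
\end{example}

\end{document}
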